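# Distinct-distance subsets in high dimension: a polynomial bound for a problem of Erdős

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_d(n)$ be the least $N$ such that any $N$ points in $\mathbb R^d$ contain $n$ points whose pairwise distances are all different. Erdős and Straus obtained a bound exponential in $d$, and Erdős asked whether $f_d(n)=2^{o(d)}$ for every fixed $n$. We prove that $f_d(n)$ is polynomial in $d$, with exponent at most $3\binom n3-1$. We also prove a general theorem on products of polynomial relations between distances, which gives polynomial bounds for distinct-volume subsets. A further result, on sparse systems of distance conditions, uses the flattening-rank method of Munhá Correia, Sudakov and Tomon.

## 1. Introduction

Call a set of points *rainbow* if its pairwise distances are all different. Erdős [7] asked whether, for every fixed $n\ge3$,
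$$f_d(n)=2^{o(d)}\qquad(d\to\infty).$$
This is Problem 1088 in Bloom's collection of Erdős problems [3].

### Previous results

* Erdős [7] reports that he and Straus proved $f_d(n)\le c_n^{\,d}$.
* Conlon, Fox, Gasarch, Harris, Ulrich and Zbarsky [6], improving a result of Thiele, proved $f_d(n)=O_d\big(n^{3d-3}(\log n)^{3-d}\big)$ for $d\ge2$. Their induction loses a factor of order $n^3/\log n$ in each dimension, so it is also exponential in $d$.
* The case $n=3$ is the problem of isosceles sets. Blokhuis [2] proved $f_d(3)\le\binom{d+2}2+1$, which is asymptotically sharp. Yi [10] recently gave a complete proof of an exact formula for $f_d(3)$ in terms of two-distance sets. Both arguments use the special structure of edge-colourings without a rainbow triangle.
* There is a folklore lower bound. The $0/1$ vectors of length $d+1$ and weight $s$ lie in a hyperplane and determine at most $s$ distances. Taking $s=\binom n2-1$ gives $f_d(n)>\binom{d+1}{s}$.

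To my knowledge, no subexponential upper bound was known for any $n\ge4$.

### New results

Put
$$M(d,j)=\binom{d+j}{j}+\binom{d+j-1}{j-1}.$$

**Theorem 1.** *Let $d\ge1$, $n\ge3$ and $m=3\binom n3$. Then*
$$f_d(n)\le M(d,m-1)+1 .$$

This answers Erdős's question affirmatively. For fixed $n$ we now have
$$\Omega_n\big(d^{\binom n2-1}\big)\le f_d(n)\le O_n\big(d^{3\binom n3-1}\big).$$
For $n=3$ the theorem gives the sharp asymptotic $d^2/2$. It also shows that $f_d(n)=2^{o(d)}$ whenever $n=o(d^{1/3})$.

The same proof applies to set systems.

**Corollary 2.** *Let $n\ge3$ and $m=3\binom n3$. Every family of more than $\sum_{i<m}\binom di$ subsets of $[d]$ contains $n$ sets whose pairwise Hamming distances are all different. It also contains $n$ sets whose pairwise intersections all have different sizes.*

For comparison, Brukhim, Bruner and Raz [5] showed that a family of size $\alpha2^d$ contains $\Omega(\sqrt{\alpha d})$ sets with distinct Hamming distances. That bound is nontrivial only for families of size $\Omega(2^d/d)$.

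The second theorem treats arbitrary polynomial relations, at the cost of a larger exponent. A *distance polynomial* in $n$ points is a real polynomial $\Phi$ in variables $s_{ij}=s_{ji}$, where $1\le i<j\le n$. We write $\Phi(x_1,\dots,x_n)$ for its value at $s_{ij}=|x_i-x_j|^2$. It has *local degree at most $t$* if, for every $j$, its total degree in the variables $s_{ij}$ with $i\ne j$ is at most $t$.

**Theorem 3.** *For all $n\ge2$ and $t\ge1$ there is $\gamma=\gamma(n,t)>0$ with the following property. Let $P\subset\mathbb R^d$ be finite and nonempty. Let $\Phi=\Phi_1\cdots\Phi_h$ be a product of nonzero distance polynomials in $n$ points, and suppose that $\Phi$ has local degree at most $t$ and vanishes on $P^n$. Then some factor $\Phi_i$ vanishes on $Q^n$ for a subset $Q\subseteq P$ with*
$$|Q|\ge\gamma\,d^{-t}\,|P|^{1/n}.$$

The exponent $1/n$ does not depend on the dimension. The conclusion includes tuples with repeated entries, which is what makes the theorem easy to apply.

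**Corollary 4.** *For every $n$ there is $C$ such that the following holds for all $d\ge 1$ and $2\le a\le n$. Every set of at least $Cd^C$ points in $\mathbb R^d$ contains either $n$ points in an affine subspace of dimension at most $a-2$, or $n$ points whose $\binom na$ simplices with $a$ vertices have nonzero, pairwise different volumes.*

The previous bound for distinct-volume subsets was $C_{a,d}\,n^{(2a-1)d}$, from [6].

Finally, for sparse systems of conditions the required number of points is linear in the size of the system.

**Theorem 5.** *Let $N\ge3$ and $\Delta\ge1$. Consider a system of conditions $|z_i-z_j|\ne|z_k-z_l|$, where in each condition $\{i,j\}$ and $\{k,l\}$ are different $2$-subsets of $[N]$. Suppose that each index occurs in at most $\Delta$ conditions. Then every set of at least*
$$(3\Delta+1)(N-1)M(d,\Delta)+f_d(3\Delta+1)$$
*points in $\mathbb R^d$ contains distinct points $z_1,\dots,z_N$ satisfying all the conditions.*

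### The method

The $i$-th *flattening rank* of a tensor $T:A^n\to\mathbb F$ is its rank as a matrix with rows indexed by the $i$-th coordinate and columns by the remaining coordinates. Theorem 5 uses the following result.

**Theorem A** (Munhá Correia, Sudakov and Tomon [9]). *Let $A$ be finite and $n\ge2$. Suppose that $T:A^n\to\mathbb F$ is nonzero at every $(a,\dots,a)$ and zero at every tuple with distinct entries. If all flattening ranks of $T$ are at most $R$, then $|A|\le(n-1)R$.*

In [9] a forbidden configuration is encoded by a product of low-degree factors. The key observation is that a flattening rank depends only on the factors involving one given point. For Erdős's problem the natural tensor is
$$T(x_1,\dots,x_n)=\prod\big(|x_i-x_j|^2-|x_k-x_l|^2\big),$$
with one factor for each pair of different edges of $K_n$. Exactly $m=3\binom n3$ factors involve a given point, so all flattening ranks are at most $M(d,m)$. However, $T$ vanishes on the diagonal, and Theorem A does not apply.

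Theorem 1 shows that the bound predicted by Theorem A holds nevertheless. A set too large for the relevant space of polynomials carries a linear dependence. We use this dependence to build a nonzero entry of $T$ one coordinate at a time, with a positivity statement (Lemma 6) replacing the nonzero diagonal. Once rainbow tuples are known to exist, they can themselves serve as diagonal entries, and Theorem A then yields Theorem 5.

Several ingredients are classical. The spaces $W_j$ below come from the theory of few-distance sets [1, 2]. The identity in Lemma 6 is standard for conditionally positive definite kernels; see Micchelli [8]. Leading forms are used as in the interpolation theory of de Boor and Ron [4]. Section 4.2 uses the Castelnuovo (or Horace) interpolation step and the Schwartz–Zippel argument. The only external theorem we use without proof is Theorem A, in Section 5.

## 2. Notation and positivity

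Let $S=\mathbb R[y_1,\dots,y_d,u]$, where **every variable, including $u$, has degree 1**. A *form* is a homogeneous polynomial, and $S_j$ is the space of forms of degree $j$. For $x\in\mathbb R^d$ put $\ell_x=\langle x,y\rangle\in S_1$.

Given a finite set $P\subset\mathbb R^d$ and a function $u:P\to\mathbb R$, we regard $F\in S$ as the function $y\mapsto F(y,u(y))$ on $P$, written $F(y)$. Let $W_j(P)\subseteq\mathbb R^P$ be the space of functions given by polynomials of degree at most $j$. Put
$$\kappa(x,y)=\langle x,y\rangle+u(x)+u(y).$$
For fixed $x$, we identify $\kappa(x,y)$ with the polynomial $\ell_x+u+u(x)$ of degree 1.

In the *Euclidean case* we take $u(y)=-|y|^2/2$, so that $|x-y|^2=-2\kappa(x,y)$. Every multiple of the quadratic polynomial $2u+|y|^2$ then vanishes on $P$. Hence, for $j\ge1$,
$$\dim W_j(P)\le\binom{d+1+j}{j}-\binom{d-1+j}{j-2}=M(d,j).\tag{1}$$

**Lemma 6.** *Let $w:P\to\mathbb R$. Suppose that $\sum_{y\in P}w(y)g(y)\neq0$ for some form $g\in\mathbb R[y_1,\dots,y_d]$ of degree $p$. Then*
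$$\sum_{x,y\in P}w(x)w(y)\langle x,y\rangle^p>0.$$

*Proof.* The sum equals $\big\|\sum_y w(y)\,y^{\otimes p}\big\|^2$. The entries of this tensor are the sums of $w$ against the monomials of degree $p$, and at least one of them is nonzero. ∎

## 3. Proof of Theorem 1

We prove the following statement for an arbitrary function $u$.

**Theorem 7.** *Let $n\ge3$ and $m=3\binom n3$. If $|P|>\dim W_{m-1}(P)$, then there are distinct $x_1,\dots,x_n\in P$ such that the numbers $\kappa(x_i,x_j)$, $i<j$, are all different.*

Theorem 1 follows from the Euclidean case and (1). For Corollary 2, identify the family with a set $P\subseteq\{0,1\}^d$. Take $u=-\frac12\sum_i y_i$ for Hamming distances and $u=0$ for intersection sizes. In both cases $W_{m-1}(P)$ is spanned by the multilinear monomials in $y$ of degree less than $m$.

*Proof of Theorem 7.* Put $q=\binom{n-1}2$, so that $m=nq$. In this proof, a sequence $x_1,\dots,x_k$ in $P$ is called *rainbow* if the numbers $\kappa(x_i,x_j)$, $i<j$, are all different. A rainbow sequence of length at least 3 has distinct entries, because $x_i=x_j$ would give $\kappa(x_i,x_l)=\kappa(x_j,x_l)$ for a third index $l$. So it suffices to find a rainbow sequence of length $n$.

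**Step 1: a linear dependence.** Let $U_j\subset S$ consist of the polynomials of total degree at most $j$ whose degree in $u$ is at most $(n-1)q$. By hypothesis, there is a nonzero $c:P\to\mathbb R$ such that the functional
$$\Lambda(F)=\sum_{y\in P}c(y)F(y)$$
vanishes on $U_{m-1}$. Every function on $P$ is a polynomial in $y$ alone, so $\Lambda$ does not vanish on all the spaces $U_j$. Hence there is $D\ge m$ with
$$\Lambda(U_{D-1})=0,\qquad\Lambda(U_D)\ne0.\tag{2}$$

**Step 2: the invariant.** For $0\le k\le n-1$ and $x_1,\dots,x_k\in P$, define the following elements of $S$:
$$F_k=\prod_{i<j\le k}\big(\kappa(x_j,y)-\kappa(x_i,y)\big)\cdot\prod_{l\le k}\ \prod_{i<j\le k}\big(\kappa(x_l,y)-\kappa(x_i,x_j)\big),$$
$$G_k=F_k\prod_{l\le k}(\ell_{x_l}+u)^{q-\binom k2},\qquad H_k=\prod_{i<j\le k}\ell_{x_j-x_i}\cdot\prod_{l\le k}(\ell_{x_l}+u)^q.$$
If $x_1,\dots,x_k$ is rainbow and $x\in P$ satisfies $F_k(x)\ne0$, then $x_1,\dots,x_k,x$ is rainbow.

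Put $e_k=\binom k2+kq$. Then $H_k$ is a form of degree $e_k$, and $G_k-H_k$ has degree less than $e_k$. Both $G_k$ and $H_k$ have degree at most $kq$ in $u$.

Call $x_1,\dots,x_k$ *good* if it is rainbow and there are an integer $b$ and a form $g\in\mathbb R[y_1,\dots,y_d]$ such that
$$0\le b\le(n-1-k)q,\qquad\deg g=D-e_k-b,\qquad\Lambda(H_ku^bg)\ne0.\tag{3}$$
Every $b$ in this range satisfies
$$D-e_k-b\ \ge\ q-\tbinom k2\ \ge\ 0.\tag{4}$$
By (2), $\Lambda$ is nonzero on some monomial of degree $D$ in $U_D$. So the empty sequence is good.

**Step 3: a weight on the possible extensions.** Let $x_1,\dots,x_k$ be good, and choose $b$ and $g$ in (3) with $b$ as small as possible. Put
$$p=D-e_k-b,\qquad w(y)=c(y)\,G_k(y)\,u(y)^b.$$
If $f\in\mathbb R[y_1,\dots,y_d]$ has degree less than $p$, then $G_ku^bf\in U_{D-1}$. Therefore
$$\sum_yw(y)f(y)=0\qquad(\deg f<p).\tag{5}$$
If $f\in\mathbb R[y_1,\dots,y_d]$ is a form of degree $p$, then $(G_k-H_k)u^bf\in U_{D-1}$. Therefore
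$$\sum_yw(y)f(y)=\Lambda(H_ku^bf).\tag{6}$$
Taking $f=g$ in (6) and applying Lemma 6 gives
$$\sum_{x,y}w(x)w(y)\langle x,y\rangle^p>0.\tag{7}$$
In particular, $w$ is not identically zero. Every $x$ with $w(x)\ne0$ has $F_k(x)\ne0$, and so extends our sequence to a rainbow sequence. If $k=n-1$, we are done.

**Step 4: preserving the invariant.** Suppose that $k\le n-2$. We show that some extension is good. Put
$$b'=\max(b-q,0),\qquad p'=D-e_{k+1}-b'.$$
Then $0\le b'\le(n-2-k)q$, and $p'\ge0$ by (4) applied with $k+1$. Define a polynomial in $x\in\mathbb R^d$ by
$$R(x)=\Lambda\Big(H_k\,(\ell_x+u)^q\prod_{i\le k}\ell_{x-x_i}\cdot u^{b'}\ell_x^{p'}\Big).$$
If we set $x_{k+1}=x$, then $R(x)=\Lambda(H_{k+1}u^{b'}\ell_x^{p'})$. So it suffices to find $x\in P$ with $w(x)R(x)\ne0$.

Expanding $(\ell_x+u)^q$ gives
$$R(x)=\sum_{j=0}^q\binom qj\Lambda\big(H_ku^{b'+j}g_{x,j}\big),\qquad\text{where}\quad g_{x,j}=\ell_x^{\,q-j+p'}\prod_{i\le k}\ell_{x-x_i}.$$
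Since $e_{k+1}=e_k+k+q$, the polynomial $g_{x,j}$ is a form in $y$ of degree $D-e_k-(b'+j)$. Its coefficients are polynomials in $x$ of at most the same degree. There are three kinds of terms.

* If $b'+j<b$, the term is zero for every $x$, by the minimality of $b$.
* If $b'+j>b$, the term has degree less than $p$ in $x$.
* The remaining index $j=b-b'$ lies in $[0,q]$. For this index, $g_{x,j}$ equals $\ell_x^p$ plus terms of degree less than $p$ in $x$.

Using (6) with $f=\ell_x^p$, we obtain
$$R(x)=\binom q{b-b'}\sum_yw(y)\langle x,y\rangle^p+\big(\text{a polynomial in $x$ of degree less than }p\big).$$
Now (5) and (7) give $\sum_{x\in P}w(x)R(x)>0$, so the required $x$ exists.

By induction there is a good sequence of length $n-1$, and Step 3 extends it to a rainbow sequence of length $n$. ∎

## 4. Arbitrary polynomial relations

In this section we work in the Euclidean case. We first show that a single relation forces $\dim W_r(P)$ to grow slowly with $r$. We then show that $W_r(P)=\mathbb R^P$ for a small $r$, unless one factor of the relation vanishes on a large subset.

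### 4.1 One relation forces slow growth

**Proposition 8.** *Let $n\ge2$ and $t\ge1$. Suppose that a nonzero distance polynomial $\Phi$ of local degree at most $t$ vanishes on $P^n$. Then, for every integer $r\ge0$,*
$$\dim W_r(P)\le\left((r+1)\binom{d+t}t\right)^{n-1}.$$

For $Q\subseteq P$, let $I(Q)_j\subseteq S_j$ be the space of degree-$j$ components of the polynomials of degree at most $j$ that vanish on $Q$. Then $I(Q)=\bigoplus_jI(Q)_j$ is a homogeneous ideal, and $I(\emptyset)=S$. With $W_{-1}(Q)=0$, evaluation gives
$$S_j/I(Q)_j\cong W_j(Q)/W_{j-1}(Q).\tag{8}$$

**Lemma 9.** *The forms $\ell_x^t$, for $x\in Q$, span the degree-$t$ part of $S/(I(Q)+(u))$.*

*Proof.* Let $\Lambda$ be a linear functional on $S_t$ that vanishes on $I(Q)_t$, on $uS_{t-1}$, and on every $\ell_x^t$ with $x\in Q$. We must show that $\Lambda=0$.

Extend $\Lambda$ by zero on forms of smaller degree. It then vanishes on every polynomial of degree at most $t$ that vanishes on $Q$. So there is $w:Q\to\mathbb R$ with $\Lambda(F)=\sum_{y\in Q}w(y)F(y)$ whenever $\deg F\le t$. We have
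$$\sum_{x,y\in Q}w(x)w(y)\langle x,y\rangle^t=\sum_{x\in Q}w(x)\Lambda(\ell_x^t)=0.$$
By Lemma 6, $\Lambda$ vanishes on all forms of degree $t$ in $y$ alone. Together with $uS_{t-1}$, these span $S_t$. ∎

We also use an elementary fact. If $E$ is an endomorphism of a finite-dimensional space $V$ and $E^{r+1}=0$, then
$$\dim V\le(r+1)\dim(V/EV).\tag{9}$$
This holds because $V/EV$ maps onto each $E^iV/E^{i+1}V$. For an ideal $J$ we write $(J:F)=\{g\in S:gF\in J\}$.

*Proof of Proposition 8.* Let $I$ be the ideal generated by $I(P)$ and all forms of degree $r+1$. By (8), $\dim S/I=\dim W_r(P)$.

Put $\Psi_n=\Phi$. For $k=n-1,\dots,1$, view $\Psi_{k+1}$ as a polynomial in $s_{1,k+1},\dots,s_{k,k+1}$, and let $\Psi_k$ be one of its nonzero coefficients. Then $\Psi_k$ is a distance polynomial in $k$ points of local degree at most $t$, and $\Psi_1$ is a nonzero constant.

Call $(x_1,\dots,x_k)\in P^k$ *admissible* if $\Psi_k(x_1,\dots,x_k)\ne0$. The empty sequence is also admissible. By hypothesis, no sequence of length $n$ is admissible.

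To a sequence $(x_1,\dots,x_k)$ attach the increasing chain of homogeneous ideals
$$J_0=I+(u),\qquad J_i=(J_{i-1}:\ell_{x_i}^t)+(\ell_{x_i})\quad(1\le i\le k).$$

**Claim.** *Let $(x_1,\dots,x_k)$ be admissible, with $k<n$. Let $Q$ be the set of $x\in P$ for which $(x_1,\dots,x_k,x)$ is admissible. Then $I(Q)\subseteq J_k$.*

*Proof of the claim.* By admissibility,
$$\Psi_{k+1}(x_1,\dots,x_k,y)=\phi\big(\kappa(x_1,y),\dots,\kappa(x_k,y)\big)$$
for a nonzero polynomial $\phi\in\mathbb R[Z_1,\dots,Z_k]$ of some degree $e\le t$. Let $F\in S$ denote the right-hand side, and let $\phi_0\ne0$ be the degree-$e$ component of $\phi$. Then $\deg F\le e$, and the degree-$e$ component of $F$ is $\phi_0(\ell_{x_1}+u,\dots,\ell_{x_k}+u)$.

Let $g\in I(Q)_j$. It is the degree-$j$ component of a polynomial $\tilde g$ of degree at most $j$ that vanishes on $Q$. Since $F$ vanishes on $P\setminus Q$, the product $\tilde gF$ vanishes on $P$. Taking its component of degree $j+e$ and reducing modulo $u$ gives
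$$g\,\phi_0(\ell_{x_1},\dots,\ell_{x_k})\in J_0.$$

Suppose inductively that $g\,\phi_{i-1}(\ell_{x_i},\dots,\ell_{x_k})\in J_{i-1}$, where $\phi_{i-1}\in\mathbb R[Z_i,\dots,Z_k]$ is nonzero of degree at most $t$. Write $\phi_{i-1}=Z_i^v\psi$, where $\psi$ is not divisible by $Z_i$. As $v\le t$, we have
$$g\,\psi(\ell_{x_i},\dots,\ell_{x_k})\in(J_{i-1}:\ell_{x_i}^t).$$
So the nonzero polynomial $\phi_i=\psi|_{Z_i=0}$ satisfies $g\,\phi_i(\ell_{x_{i+1}},\dots,\ell_{x_k})\in J_i$. At the end, $\phi_k$ is a nonzero constant, and hence $g\in J_k$. This proves the claim.

Let $a_k$ be the maximum of $\dim S/J_k$ over admissible sequences of length $k$, or $0$ if there are none. When $k=n-1$, the set $Q$ in the claim is empty, so $J_{n-1}=S$. Thus $a_{n-1}=0$.

Now take an admissible sequence of length $k\le n-2$ and put $A=S/J_k$. Since $u\in J_k$, this is a graded quotient of $\mathbb R[y_1,\dots,y_d]$. By the claim and Lemma 9, $A_t$ has a basis $\{\ell_x^t:x\in X\}$ with $X\subseteq Q$ and $|X|\le\binom{d+t-1}t$. Hence
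$$A=A_{<t}+\sum_{x\in X}\ell_x^tA,\qquad\dim A_{<t}\le\binom{d+t-1}{t-1}.$$

For $x\in X$ we have $\ell_x^tA\cong S/(J_k:\ell_x^t)$. On this space, multiplication by $\ell_x$ has zero $(r+1)$-st power. Its cokernel is $S/J_{k+1}$ for the admissible sequence $(x_1,\dots,x_k,x)$. So (9) gives $\dim\ell_x^tA\le(r+1)a_{k+1}$. With $B=\binom{d+t}t$, we conclude that
$$a_k\le\binom{d+t-1}{t-1}+\binom{d+t-1}t(r+1)a_{k+1}\le B\max\{1,(r+1)a_{k+1}\}.$$
It follows that $a_0\le B\big((r+1)B\big)^{n-2}$. Finally, (9) applied to multiplication by $u$ on $S/I$ gives $\dim S/I\le(r+1)a_0$. ∎

### 4.2 Proof of Theorem 3

Fix $t\ge1$ and $L>1$. Call $Q\subseteq P$ *$L$-irreducible* if $|Q|\ge2$ and every nonzero function in $W_t(Q)$ has fewer than $|Q|/L$ zeros. Such a set has $|Q|>L$, because some affine function vanishes at one point of $Q$ but not on all of $Q$.

**Lemma 10.** *If a nonempty set $P$ has no $L$-irreducible subset, then every function on $P$ is given by an element of $S$ of degree at most $tL\ln|P|$.*

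*Proof.* We use induction on $|P|$. Constants suffice when $|P|=1$. If $|P|\ge2$, there is $F\in S$ of degree at most $t$ whose zero set $Z\subset P$ satisfies $|P|/L\le|Z|<|P|$.

Let $f:P\to\mathbb R$. By induction, some $G$ of degree at most $tL\ln|Z|$ agrees with $f$ on $Z$. Also by induction, some $H$ agrees with $(f-G)/F$ on $P\setminus Z$ and satisfies
$$\deg H\le tL\ln\big((1-1/L)|P|\big)\le tL\ln|P|-t.$$
Then $G+FH$ agrees with $f$ on $P$ and has the required degree. ∎

*Proof of Theorem 3.* Discarding constant factors, we may assume that $h\le\deg\Phi\le nt$. Each factor has local degree at most $t$.

Let $K$ be the largest size of a set $Q\subseteq P$ such that some $\Phi_i$ vanishes on $Q^n$. Singletons have this property, so $K\ge1$. Put $L=n^2tK$.

Suppose that $Q\subseteq P$ is $L$-irreducible. Then $|Q|>K$, so no $\Phi_i$ vanishes on all of $Q^n$. Fix $i$, and choose $x_1,\dots,x_n\in Q$ independently and uniformly, one at a time.

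Suppose that $x_1,\dots,x_{j-1}$ can be completed to a tuple in $Q^n$ at which $\Phi_i\ne0$. Fixing the last $n-j$ entries of one such completion makes $\Phi_i$ a nonzero function of $x_j$ that lies in $W_t(Q)$. So, with probability greater than $1-1/L$, the sequence $x_1,\dots,x_j$ can also be completed. It follows that $\Pr(\Phi_i=0)<n/L$. Hence $\Pr(\Phi=0)<hn/L\le1$, contradicting the hypothesis.

Thus $P$ has no $L$-irreducible subset. By Lemma 10, $W_r(P)=\mathbb R^P$ for $r=\lfloor tL\ln|P|\rfloor$. Proposition 8 now gives
$$|P|\le\left(\big(1+n^2t^2K\ln|P|\big)\binom{d+t}t\right)^{n-1}\le C(n,t)\,(Kd^t)^{n-1}\,|P|^{1/n}.$$
Here we used $\binom{d+t}t\le(2d)^t$ and $(1+\ln|P|)^{n-1}=O_n(|P|^{1/n})$. Rearranging gives $K\ge\gamma\,d^{-t}|P|^{1/n}$. ∎

### 4.3 Proof of Corollary 4

For an $a$-subset $A$ of $[n]$, let $V_A$ be the squared $(a-1)$-dimensional volume of the simplex with vertices $(x_i)_{i\in A}$. By the Gram determinant formula, $V_A$ is a nonzero distance polynomial that does not depend on $d$.

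If $A\ne B$, then any assignment of points to the indices in $A$ extends to a tuple with $V_B=0$, without using new points. Indeed, choose $j\in B\setminus A$ and set $x_j=x_i$ for another index $i\in B$. This has two consequences:

* $V_A-V_B$ is a nonzero polynomial.
* If $V_A-V_B$ vanishes on $Q^n$, then so does $V_A$.

Let $\Phi$ be the product of all the $V_A$ and all the $V_A-V_B$ with $A\neq B$. Its local degree is at most some $t=t(n)$. Let $P\subset\mathbb R^d$ be finite with $|P|\ge(nd^t/\gamma)^n$.

If $\Phi$ is nonzero at some tuple in $P^n$, that tuple consists of $n$ distinct points with nonzero, pairwise different volumes. Otherwise, Theorem 3 gives $Q\subseteq P$ with $|Q|\ge n$ such that one factor, and hence some $V_A$, vanishes on $Q^n$. Then any $a$ points of $Q$ are affinely dependent, so $Q$ lies in an affine subspace of dimension at most $a-2$. ∎

## 5. Proof of Theorem 5

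Let $P$ be the given set, and put $h=3\Delta+1$. Each index shares a condition with at most $3\Delta$ other indices. So there is a colouring $\chi:[N]\to[h]$ that is injective on the set of indices of each condition.

By the assumption on $|P|$, we can greedily choose a family $\mathcal A$ of $(N-1)M(d,\Delta)+1$ pairwise disjoint rainbow $h$-tuples $p=(p(1),\dots,p(h))$ in $P$. Define $T:\mathcal A^N\to\mathbb R$ by
$$T(p_1,\dots,p_N)=\prod\big(|z_i-z_j|^2-|z_k-z_l|^2\big),\qquad z_i=p_i(\chi(i)),$$
with one factor for each condition.

On the diagonal, each factor compares two different pairs of points in one rainbow tuple. So $T(p,\dots,p)\ne0$ for every $p\in\mathcal A$.

When all coordinates but the $i$-th are fixed, $T$ is a polynomial of degree at most $\Delta$ in $(z_i,|z_i|^2)$. By (1), every flattening rank of $T$ is at most $M(d,\Delta)$.

Since $|\mathcal A|>(N-1)M(d,\Delta)$, Theorem A gives distinct $p_1,\dots,p_N\in\mathcal A$ with $T(p_1,\dots,p_N)\ne0$. The corresponding points $z_i$ are distinct, because the tuples are disjoint, and they satisfy all the conditions. ∎

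## 6. What remains open

Theorem 1 settles Erdős's question, but it does not determine the degree of polynomial growth for $n\ge4$. For instance, $f_d(4)$ lies between constant multiples of $d^5$ and $d^{11}$. It is natural to ask whether few-distance sets are extremal, that is, whether $f_d(n)=\Theta_n\big(d^{\binom n2-1}\big)$ for every fixed $n\ge3$.
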